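\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newcommand{\R}{\mathbb{R}}

\title{STABILIZED GRADIENT METHOD WITH NESTEROV'S RATE\\ FOR QUASI-SELF-CONCORDANT FUNCTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Methods of Barzilai-Borwein type keep the direction of steepest descent and try to gain speed from the stepsizes alone. For convex quadratics, suitable stepsizes are known to give the optimal rate of convergence. For general smooth convex functions, no predetermined stepsizes do so. We show that the optimal rate can be attained on the whole class of smooth quasi-self-concordant functions, which contains logistic and softmax regression with arbitrary data. Our method combines a bound on the length of the steps, as in the stabilized Barzilai-Borwein method, with a recursively damped sequence of Chebyshev stepsizes. It uses no momentum, line search, function values or randomization. From any starting point and in any dimension, it reaches accuracy $\varepsilon$ in $O(\varepsilon^{-1/2})$ iterations. For condition number $\varkappa$, it needs $O(\sqrt{\varkappa}\,(\sqrt{M\|x_0-x^*\|}+\log(1/\varepsilon)))$ iterations, where $M$ is the constant of quasi-self-concordance. For every smooth convex function with Lipschitz third derivative and a bounded level set, the same method needs $O(\varepsilon^{-2/3})$ iterations.
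\end{abstract}

\section{Introduction}

Let $f:\R^n\to\R$ be a smooth convex function with a minimizer $x^*$, and let $f^*=f(x^*)$. We study how fast $f$ can be minimized by the iteration
\begin{equation}\label{gd}
x_{k+1}=x_k-\alpha_kg_k,\qquad g_k=\nabla f(x_k),\quad \alpha_k>0.
\end{equation}
Barzilai and Borwein \cite{BB} discovered that \eqref{gd} is often much faster than the Cauchy method if $\alpha_k$ is one of the quotients
\[
\alpha_k^{BB1}=\frac{s_{k-1}^Ts_{k-1}}{s_{k-1}^Ty_{k-1}},\qquad
\alpha_k^{BB2}=\frac{s_{k-1}^Ty_{k-1}}{y_{k-1}^Ty_{k-1}},
\]
where $s_{k-1}=x_k-x_{k-1}$ and $y_{k-1}=g_k-g_{k-1}$. This BB method converges R-linearly on strictly convex quadratics \cite{Raydan93,DaiLiao}. Burdakov, Dai and Huang \cite{BDH} showed that it can cycle on a strongly convex function. They introduced the algorithm BBstab, in which
\begin{equation}\label{bbstab}
\alpha_k=\min\{\alpha_k^{BB},\,\Delta/\|g_k\|\},
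\end{equation}
and proved its global R-linear convergence on sufficiently smooth strongly convex functions when $\Delta$ is small. All norms in this paper are Euclidean.

Behind this line of research is the hope that good stepsizes can do the work of conjugate directions or momentum. The benchmark is the method of Nesterov \cite{Nes83}. It needs $O(\varepsilon^{-1/2})$ iterations for convex functions and $O(\sqrt\varkappa\log(1/\varepsilon))$ iterations for condition number $\varkappa$. In high dimension, these orders are optimal for first-order methods, already on quadratics \cite{NY}. The BB method does not meet the benchmark, because its worst-case asymptotic rate is that of the Cauchy method \cite{YangYuan}.

For quadratics, the benchmark is met by Chebyshev stepsizes \cite{Young}. Stable orderings of these stepsizes were found by Lebedev and Finogenov \cite{LF}. Agarwal, Goel and Zhang \cite{AGZ} refined the stability analysis. They observed acceleration on logistic regression in experiments, but also gave negative results beyond quadratics. For general smooth convex functions, the silver stepsizes of Altschuler and Parrilo \cite{AP1,AP2} give the exponent $\log_{1+\sqrt2}2\approx0.786$ in place of $1/2$, and no predetermined schedule does better \cite{YeLiu,JeongHong}. The exponent $1/2$ has been obtained for separable functions with random stepsizes \cite{AP3} and, up to logarithms, for regularized logistic regression with linearly separable data \cite{WMB}. The work closest to ours is that of He and Jiang \cite{HeJiang} and of Liu, Zeng and Zhang \cite{LZZ}. For nonconvex functions with Lipschitz Hessian, they show that stepsizes alone give the optimal and a nearly optimal complexity, respectively, of finding a stationary point.

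We obtain the exponent $1/2$ for all smooth convex functions that satisfy
\begin{equation}\label{qsc}
\nabla^2f(y)\preceq e^{M\|y-x\|}\,\nabla^2f(x),\qquad \forall x,y\in\R^n .
\end{equation}
These functions are called quasi-self-concordant. The class goes back to Bach \cite{Bach} and is a standard setting for Newton-type methods \cite{KSJ}. It contains the logistic and softmax losses, sums of exponentials, and all strongly convex functions with Lipschitz Hessian. Let $\Lambda_2$ bound the Hessian on the initial level set, and let $D$ be the largest distance from $x^*$ to a point of that set. With $\Delta$ equal to a small absolute multiple of $1/M$, our method has the form \eqref{gd} and finds a point with $f-f^*\le\varepsilon$ in
\[
O\Big(\sqrt{1+MD}\,\sqrt{\Lambda_2D^2/\varepsilon}\Big)
\]
iterations. In the strongly convex case, it needs
\[
O\Big(\sqrt\varkappa\,\Big(\sqrt{M\|x_0-x^*\|}+\log\frac{2(f(x_0)-f^*)}{\varepsilon}\Big)\Big)
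\]
iterations. The hidden constants are absolute, and the method is not given $\varepsilon$, $D$ or $\varkappa$. To our knowledge, such bounds were not available for \eqref{gd} even for logistic regression with general data.

The difficulty is that Chebyshev stepsizes rely on cancellation between very long and short steps. Under \eqref{qsc}, an eigenvalue of the Hessian may change by a fixed percentage within distance $\Delta$, and so cross many Chebyshev nodes. The change of the Hessian is guaranteed to be below its smallest eigenvalue only within a distance of order $1/(M\varkappa)$. We therefore follow each long step by a short damping sequence, which is itself damped in the same way. This at most doubles the number of steps. We then estimate the errors in two norms that are insensitive to relative changes of the Hessian.

Section~\ref{sec:algo} starts with a motivating example and then describes the algorithm. The complexity bounds are proved in Section~\ref{sec:conv} and applied in Section~\ref{sec:ex}. The last section discusses their limitations.

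\section{Stabilized Algorithm}\label{sec:algo}

A standard example shows why the BB stepsizes have to be replaced. Consider the quadratic with Hessian $\mathrm{diag}(\Lambda_1,\Lambda_2)$, and put $\varkappa=\Lambda_2/\Lambda_1$, $\alpha=2/(\Lambda_1+\Lambda_2)$ and $x_1=x_0-\alpha g_0$. Take $g_0=t(1,1)$ for BB1, and $g_0=t(\Lambda_1^{-1/2},\Lambda_2^{-1/2})$ for BB2. A step of size $\alpha$ multiplies the two components of the gradient by $\pm(\varkappa-1)/(\varkappa+1)$, so all BB stepsizes equal $\alpha$. For any $\Delta$, the bound in \eqref{bbstab} is inactive if $t$ is small. Thus BBstab needs order $\varkappa\log(1/\varepsilon)$ iterations. We keep its bound $\Delta/\|g_k\|$, but apply it to a whole group of steps.

Define angles $\omega_k\in[0,\pi/2]$ by
\[
\omega_0=0,\qquad \omega_{2k}=\frac{\omega_k}2,\qquad \omega_{2k+1}=\frac\pi2-\frac{\omega_k}2 ,
\]
and let $r_k=\sin^2\omega_k$. For $k\ge1$, put $h_k=1/r_k$. The sequence
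\[
h_1,h_2,h_3,\ldots=1,\ 2,\ 2,\ 4+2\sqrt2,\ 4-2\sqrt2,\ \ldots
\]
consists of Chebyshev stepsizes in an ordering of the Lebedev-Finogenov type.

A \emph{word} is a finite sequence of stepsizes. For an integer $j\ge0$, a nonnegative multiple $a$ of $2^j$ and a real $A\ge4\cdot10^4$, we define a word $W(a,j,A)$, called a \emph{sweep of level $j$}. We associate with it the numbers
\[
\tau=4^j,\qquad \sigma=4^m,
\]
where $m$ is the least nonnegative integer with $4^m\ge\tau/A$. Thus
\begin{equation}\label{sigma}
\sigma\ge\tau/A,\qquad\text{and}\qquad \sigma<4\tau/A\quad\text{if }m\ge1 .
\end{equation}
A sweep of level $0$ is empty. For $j\ge1$, we put $b=a+2^{j-1}$ and concatenate four words:
\begin{equation}\label{sweep}
W(a,j,A)=(W',\,h,\,V,\,W''),
\end{equation}
where
\begin{gather*}
W'=W(a,j-1,1.1A),\qquad h=h_b,\qquad W''=W(b,j-1,1.1A),\\
V=(V_1,\ldots,V_m),\qquad V_i=W(0,i,1.1^{m-i}A).
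\end{gather*}
The recursion ends because $m<j$. Without the damping words $V$, the sweep would be $h_{a+1},\ldots,h_{a+2^j-1}$.

In the algorithm, $A_0$ is the absolute constant fixed in Lemma~\ref{lem:main}. For functions satisfying \eqref{qsc}, one takes $\nu=0$ and $1/\nu=+\infty$.

\begin{algorithm}\label{alg}
CHstab.
\begin{tabbing}
\hspace{0.6cm}\=\hspace{0.6cm}\=\kill
\textbf{Given:} a point $x\in\R^n$ and scalars $\Lambda_2>0$, $\Delta>0$, $\nu\ge0$.\\
Set $j\leftarrow1$.\\
\textbf{for} $i=0,1,2,\ldots$ \textbf{do}\\
\> Set $G\leftarrow\|\nabla f(x)\|$. \textbf{if} $G=0$ \textbf{then} stop.\\
\> \textbf{for} each entry $h$ of $W(0,j,A_0)$, in order, set $x\leftarrow x-\dfrac{h}{4\Lambda_2}\nabla f(x)$.\\
\> \textbf{if} $\|\nabla f(x)\|\le G/2$ \textbf{then} set $j\leftarrow1$\\
\> \textbf{else} replace $j$ by the largest $l\in\{2,\ldots,j+1\}$ such that\\[2pt]
\>\> $\dfrac{4^{l}}{4\Lambda_2}\le\min\Big\{\dfrac{\Delta}{\|\nabla f(x)\|},\,\dfrac1\nu\Big\}$, or by $1$ if there is no such $l$.\\[2pt]
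\textbf{end (for)}
\end{tabbing}
\end{algorithm}

Every iteration has the form \eqref{gd} and costs one gradient evaluation. No step is ever rejected.

\section{Convergence Analysis}\label{sec:conv}

Let $x_0$ be the starting point and $\Omega=\{x: f(x)\le f(x_0)\}$. We make two assumptions.
\begin{description}
\item[A1.] The function $f$ is convex and twice continuously differentiable, it has a minimizer $x^*$, and $\nabla^2f(x)\preceq\Lambda_2I$ for all $x\in\Omega$.
\item[A2.] There are $M\ge0$ and $\nu\ge0$ such that
\[
\nabla^2f(y)+\nu I\preceq e^{M\|y-x\|}\big(\nabla^2f(x)+\nu I\big),\qquad\forall x,y\in\R^n.
\]
\end{description}
If A2 holds for some $\nu$, it holds for every larger $\nu$. Dividing $f$, $\nu$ and $\Lambda_2$ by $4\Lambda_2$ changes neither $M$ nor the iterates. In all lemmas and proofs we therefore assume that $\Lambda_2=1/4$, so that the entries of the sweeps are the actual stepsizes. The letter $C$ denotes positive absolute constants, whose values may differ from one occurrence to the next.

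\subsection{Sweeps in Quadratic Case}

For a word $U$, define the polynomials
\[
p_U(\lambda)=\prod_{\alpha\in U}(1-\alpha\lambda),\qquad \psi_U(\lambda)=\frac{1-p_U(\lambda)}{\lambda}.
\]
On a quadratic with Hessian $H$, the word $U$ takes a point $x$ with gradient $g$ to the point $x-\psi_U(H)g$ with gradient $p_U(H)g$.

Let $u_j$ be the $j$-th iterate of the map $\lambda\mapsto4\lambda(1-\lambda)$, so that $u_j(\sin^2\theta)=\sin^2(2^j\theta)$. Put
\[
Q_{a,j}(\lambda)=\prod_{a<i<a+2^j}(1-h_i\lambda),\qquad \Phi_j=Q_{0,j}.
\]
The first lemma is a variant of the stability estimates in \cite{LF,AGZ}.

\begin{lemma}\label{lem:cheb}
Let $a=k2^j$ with $k\ge0$, and let $\lambda\in[0,1]$.
\begin{enumerate}
\item[(i)] We have $|Q_{a,j}|\le1$ and $\lambda|Q_{a,j}|\le5\cdot4^{-j}$.
\item[(ii)] If $k$ is odd, then $h_a\le2\cdot4^j$ and $|(1-h_a\lambda)Q_{a,j}|\le1$.
\item[(iii)] If $k$ is even, then $|(1-h_{a+2^j}\lambda)Q_{a,j}|\le1$.
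\item[(iv)] We have $\Phi_j=\prod_{i<j}(1-u_i)\ge0$ and $\lambda\Phi_j\le4^{-j}$. For $j\ge1$,
\[
\frac{1-\Phi_j(\lambda)}\lambda\ge\frac{4^j}{10(1+4^j\lambda)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $r_{2k}+r_{2k+1}=1$ and $r_{2k}r_{2k+1}=r_k/4$, we have $(1-h_{2k}\lambda)(1-h_{2k+1}\lambda)=1-h_ku_1(\lambda)$ for $k\ge1$. Pairing the factors $j$ times gives
\begin{equation}\label{block}
(1-h_a\lambda)Q_{a,j}(\lambda)=1-h_ku_j(\lambda),\qquad k\ge1 .
\end{equation}
Put $\gamma_k=\prod_{i=1}^j(2\cos(\omega_k/2^i))^{-2}$. Then $r_a=\gamma_kr_k$ and $4^{-j}\le\gamma_k\le(\pi^2/4)4^{-j}$. If $k$ is odd, then $\omega_k\ge\pi/4$, so $h_k\le2$ and (ii) follows.

The indices in $Q_{a,j}$ split into the blocks $[a+2^i,a+2^{i+1})$, $0\le i<j$. Each block starts at an odd multiple of $2^i$, so (ii) gives $|Q_{a,j}|\le1$. For $a=0$, the same splitting gives $\Phi_j=\prod_{i<j}(1-u_i)=u_j/(4^j\lambda)$. Together with \eqref{block}, this shows that
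\[
(\lambda-r_a)Q_{a,j}(\lambda)=\gamma_k(u_j(\lambda)-r_k),\qquad k\ge0 .
\]
Hence $\lambda|Q_{a,j}|\le r_a+\gamma_k\le5\cdot4^{-j}$, which completes (i).

Let $k$ be even and $b=a+2^j$. Then $\omega_k\le\pi/4\le\omega_{k+1}$. It follows that $\gamma_k\le\gamma_{k+1}$, $r_a\le r_b$ and $|u_j-r_k|\le1-r_k=r_{k+1}$. Thus $|(\lambda-r_a)Q_{a,j}|\le r_b$. For $\lambda>r_b$, this proves (iii), because $|1-h_b\lambda|\le(\lambda-r_a)/r_b$. For $\lambda\le r_b$, (iii) follows from (i).

It remains to prove the last bound in (iv). If $4^j\lambda\ge2$, then $1-\Phi_j\ge1/2$. Otherwise $\lambda=\sin^2\theta$ with $0\le2^{j-1}\theta\le\pi/2$, and $1-\Phi_j\ge u_{j-1}\ge4^j\lambda/\pi^2$. The bound holds in both cases.
\end{proof}

The damping words preserve these estimates and add little to the length.

\begin{lemma}\label{lem:sweep}
The sweep $W=W(a,j,A)$ has at most $2\sqrt\tau$ entries. On $[0,1]$,
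\begin{equation}\label{pbounds}
|p_W|\le1,\qquad \lambda|p_W|\le\frac5\tau,\qquad \lambda^2|p_W|\le\frac5{\tau\sigma},
\end{equation}
and $0\le p_W\le\Phi_j$ if $a=0$. For $j\ge1$, the words in \eqref{sweep} satisfy
\begin{equation}\label{parts}
h\le\tau/2,\qquad |(1-h\lambda)p_{W'}|\le1,\qquad |(1-h\lambda)p_{W''}|\le1,\qquad 0\le p_V\le\Phi_m .
\end{equation}
\end{lemma}

\begin{proof}
We show by induction on $j$ that the length is at most $2^j(1+200/\sqrt A)-1$, which is less than $2\sqrt\tau$. This holds for $j=0$. For $j\ge1$, the word $V$ is empty or, by \eqref{sigma}, has length at most $4\cdot2^m\le8\cdot2^j/\sqrt A$. The induction step follows from $200/\sqrt{1.1}+8\le200$.

Also by induction, $p_W$ is the product of $Q_{a,j}$, of $\Phi_m$, and of further polynomials $\Phi_i$. All remaining claims then follow from Lemma~\ref{lem:cheb}.
\end{proof}

We shall use two classical inequalities for a polynomial $q$ of degree at most $d$ with $|q|\le1$ on $[0,1]$; see \cite{Rivlin}. Markov's inequality states that $|q'|\le2d^2$ on $[0,1]$. Bernstein's inequality states that $|q(\sin^2(\varphi+\mathrm i\eta))|\le e^{2\eta d}$ for real $\varphi$ and $\eta>0$.

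Suppose that a word $U$ has at most $2\sqrt\tau$ entries and that $|p_U|\le1$ on $[0,1]$. Then $0\le\psi_U\le8\tau$ by Markov's inequality, and $\lambda\psi_U\le2$. Consequently,
\begin{equation}\label{psi}
\sqrt{\lambda+\nu}\;\psi_U(\lambda)\le C\sqrt\tau,\qquad \lambda\in[0,1],\quad 0\le\nu\le1/\tau .
\end{equation}

The next lemma describes how a sweep reacts to a relative change of the Hessian.

\begin{lemma}\label{lem:pert}
Let $W=W(a,j,A)$ and $0<\nu\le1/\tau$. Let $H$ and $H'$ be symmetric matrices with spectra in $[0,1/2]$. Suppose that $S=H+\nu I$ and $S'=H'+\nu I$ satisfy $e^{-t}S\preceq S'\preceq e^tS$ with $0\le t\le1$. Then
\begin{align*}
\|S^{-1/2}(p_W(H')-p_W(H))\|&\le Ct\sqrt\tau,\\
\|S^{1/2}(p_W(H')-p_W(H))\|&\le Ct\sqrt{A/\tau},\\
\|\psi_W(H')-\psi_W(H)\|&\le Ct\tau .
\end{align*}
\end{lemma}

\begin{proof}
Put $\eta=\tau^{-1/2}$. We integrate over the ellipse $z=\sin^2w$, where $w=\varphi+\mathrm i\eta$ and $|\varphi|\le\pi/2$. It encloses $[0,1]$. Let
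\[
y=|z|^{1/2}=(\sin^2\varphi+\sinh^2\eta)^{1/2}.
\]
Then $y\ge\max\{\eta,2|\varphi|/\pi\}$ and $|dz|\le Cy\,d\varphi$. Lemma~\ref{lem:sweep} and Bernstein's inequality, applied to $zp_W$ and $z^2p_W$, give
\begin{equation}\label{ellipse}
\tau y^2|p_W(z)|\le C\min\{1,\,1/(\sigma y^2)\}.
\end{equation}

For $\lambda=\sin^2\theta$ with $0\le\theta\le\pi/4$, we have $z-\lambda=\sin(w-\theta)\sin(w+\theta)$. Both factors have modulus at least $\eta$, and their sum is $2\sin w\cos\theta$. Hence $|z-\lambda|\ge\eta y/\sqrt2$. Since $\nu\le y^2$, we also get
\[
\frac{\lambda+\nu}{|z-\lambda|}\le1+\frac{2y^2}{|z-\lambda|}\le\frac{Cy}{\eta}.
\]
Thus $\|S^s(zI-H)^{-1}\|\le Cy^{2s-1}/\eta$ for $s\in\{0,\frac12,1\}$, and the same holds for $S'$ and $H'$.

The hypothesis implies that $H'-H=S^{1/2}Z(S')^{1/2}$ with $\|Z\|\le(e^t-1)e^{t/2}\le3t$. Therefore the matrix
\[
X(z)=(zI-H')^{-1}-(zI-H)^{-1}=(zI-H)^{-1}(H'-H)(zI-H')^{-1}
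\]
satisfies
\begin{equation}\label{res}
\|S^{s-1/2}X(z)\|\le Ct\tau y^{2s-1},\qquad s\in\{0,\tfrac12,1\}.
\end{equation}
By Cauchy's formula,
\[
p_W(H')-p_W(H)=\frac1{2\pi\mathrm i}\oint p_W(z)X(z)\,dz,\qquad
\psi_W(H')-\psi_W(H)=-\frac1{2\pi\mathrm i}\oint\frac{p_W(z)}zX(z)\,dz .
\]
The second formula uses $\oint z^{-1}X(z)\,dz=0$, which holds because the integrand is analytic outside the ellipse and is $O(|z|^{-2})$ at infinity. By \eqref{ellipse} and \eqref{res}, the three norms in the lemma are at most
\[
Ct\int y^{-2}d\varphi\le Ct\sqrt\tau,\qquad
Ct\int\min\Big\{1,\frac1{\sigma y^2}\Big\}d\varphi\le\frac{Ct}{\sqrt\sigma},\qquad
Ct\int y^{-3}d\varphi\le Ct\tau,
\]
respectively. It remains to use \eqref{sigma}.
\end{proof}

\subsection{Sweeps in General Case}

In this sub-section, A2 holds with some $\nu>0$. Suppose that a word $U$, applied to $f$, takes a point $x$ with gradient $g$ to a point $x^+$ with gradient $g^+$. Choose a \emph{base point}, let $H$ be the Hessian there, and put $S=H+\nu I$. The deviations from the quadratic case are
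\[
e_U=g^+-p_U(H)g,\qquad \xi_U=x^+-x+\psi_U(H)g .
\]
We measure them by
\[
E_U^-=\|S^{-1/2}e_U\|,\qquad E_U^+=\|S^{1/2}e_U\|,\qquad E_U^0=\|\xi_U\| .
\]
Note that $\|e_U\|^2\le E_U^-E_U^+$. Let $U=(U_1,\ldots,U_l)$, let each $U_i$ start where its predecessor ends, and let all the words have the same base point. Writing $U_{>i}=(U_{i+1},\ldots,U_l)$, we have
\begin{equation}\label{compose}
e_U=\sum_ip_{U_{>i}}(H)e_{U_i},\qquad
\xi_U=\sum_i\big(\xi_{U_i}-\psi_{U_{>i}}(H)e_{U_i}\big).
\end{equation}

Now let $U=W(a,j,A)$ with $\nu\tau\le1$, and let $\|g\|\le\Gamma$. Move the base point by a distance $r$ with $Mr\le1$, and assume that the Hessians at both base points are at most $I/2$. By A2 and Lemma~\ref{lem:pert}, the new errors $\tilde E$ satisfy
\begin{equation}\label{rebase}
\begin{split}
\tilde E_U^-&\le e^{Mr/2}E_U^-+CMr\Gamma\sqrt\tau,\\
\tilde E_U^+&\le e^{Mr/2}E_U^++CMr\Gamma\sqrt{A/\tau},\\
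\tilde E_U^0&\le E_U^0+CMr\Gamma\tau .
\end{split}
\end{equation}

The following lemma is the core of the analysis. It says that a sweep acts almost as it does on a quadratic, provided that $\tau\Gamma$ is small compared with $1/M$. The level of the sweep is arbitrary.

\begin{lemma}\label{lem:main}
There are absolute constants $A_0\ge4\cdot10^4$, $K_1,K_2,K_3\ge1$ and $c_0>0$ with the following property. Let $W=W(a,j,A)$, where $A\ge A_0$ and $\nu\tau\le1$, start at a point $x$ with $\|g\|\le\Gamma$. Suppose that $\delta=M\tau\Gamma$ satisfies $A^2\delta\le c_0$, and that $\nabla^2f\preceq I/2$ on the closed ball $B$ with center $x$ and radius $4\tau\Gamma$. Then the steps of $W$ have total length at most $4\tau\Gamma$. With base point $x$,
\begin{equation}\label{main}
E_W^-\le K_1\delta\Gamma\sqrt\tau,\qquad
E_W^+\le K_2A\delta\Gamma/\sqrt\tau,\qquad
E_W^0\le K_3\delta\Gamma\tau .
\end{equation}
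\end{lemma}

\begin{proof}
The constants will be chosen in the order $A_0$, $K_1$, $K_2$, $K_3$, $c_0$. In this proof, $C$ depends on none of them. Since $c_0$ is chosen last, we may assume that $(K_1+K_2)A^2\delta$ is below any given absolute constant. We refer to this as \emph{smallness}.

We use induction on $j$. There is nothing to prove for $j=0$. For $j\ge1$, let $x^{(1)}$, $x^{(2)}$ and $x^{(3)}$ be the points reached after $W'$, $h$ and $V$ in \eqref{sweep}, and let $g^{(1)}$, $g^{(2)}$ and $g^{(3)}$ be their gradients.

\emph{Step 1: the two halves.} Let $U$ be $W'$ or $W''$. Suppose that $U$ starts within distance $2.6\tau\Gamma$ of $x$, with a gradient of norm at most $1.1\Gamma$. This is true for $W'$, and it will be verified for $W''$ in Step 4. The induction hypothesis applies with $(\tau,A,\Gamma,\delta)$ replaced by $(\tau/4,\,1.1A,\,1.1\Gamma,\,0.275\delta)$. Hence the steps of $U$ have total length at most $1.1\tau\Gamma$. By \eqref{rebase} and smallness, for every base point in $B$,
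\begin{equation}\label{halves}
\begin{split}
E_U^-&\le(0.16K_1+C)\,\delta\Gamma\sqrt\tau,\\
E_U^+&\le(0.68K_2+C)\,A\delta\Gamma/\sqrt\tau,\\
E_U^0&\le(0.08K_3+C)\,\delta\Gamma\tau .
\end{split}
\end{equation}
In particular, $\|g^{(1)}\|\le\Gamma+\|e_{W'}\|\le2\Gamma$. The step $h$ therefore has length at most $\tau\Gamma$, and $\|x^{(2)}-x\|\le2.1\tau\Gamma$. From now on, the base point is $x^{(2)}$.

\emph{Step 2: the long step.} From \eqref{pbounds}, \eqref{halves} and smallness, we get $\|S^{1/2}g^{(1)}\|\le C\Gamma/\sqrt\tau$. We have $\xi_h=0$ and $e_h=h(H-\bar H)g^{(1)}$, where $\bar H$ is the mean Hessian on the segment from $x^{(1)}$ to $x^{(2)}$. By A2, $\|S^{-1/2}(H-\bar H)S^{-1/2}\|\le e^\delta-1\le2\delta$. Thus
\begin{equation}\label{long}
E_h^-\le C\delta\Gamma\sqrt\tau .
\end{equation}
Write $g^{(2)}=u+v$, where $u=(I-hH)p_{W'}(H)g$ and $v=(I-hH)e_{W'}+e_h$. By \eqref{parts}, \eqref{sigma} and smallness,
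\begin{equation}\label{uv}
\|u\|\le\Gamma,\qquad
\|S^{-1/2}v\|\le E_{W'}^-+hE_{W'}^++E_h^-\le C(K_1+K_2)A\delta\Gamma\sqrt\tau\le\frac{\sqrt\sigma\,\Gamma}{100}.
\end{equation}
The Euclidean norm of $v$ may be much larger than $\Gamma$. The purpose of $V$ is to reduce it.

\emph{Step 3: the damping word.} We claim that the steps of $V$ have total length at most $\tau\Gamma/2$, and that
\begin{equation}\label{damp}
E_V^-\le\frac{CK_1}A\delta\Gamma\sqrt\tau,\qquad
E_V^+\le C(K_1+K_2)\delta\Gamma\sqrt{A/\tau},\qquad
E_V^0\le\frac{C(K_1+K_3)}A\delta\Gamma\tau .
\end{equation}
This is trivial for $m=0$, so let $m\ge1$. Denote by $w_i$ the gradient at the start of $V_i$, and put
\[
A_i=1.1^{m-i}A,\qquad \Gamma_i=12\cdot2^{m-i}\Gamma,\qquad \delta_i=M4^i\Gamma_i\le48\cdot2^{i-m}\delta/A .
\]
The last inequality follows from \eqref{sigma}, and it implies that $A_i^2\delta_i\le A^2\delta$. We also use the norm
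\[
\|w\|_*=\|(I+\sigma S)^{-1/2}w\|\le\min\{\|w\|,\ \sigma^{-1/2}\|S^{-1/2}w\|\}.
\]

We prove by induction on $i$ that $\|w_i\|\le\Gamma_i$. By \eqref{uv}, $\|w_1\|_*\le2\Gamma$. Since $\|S\|\le3/4$ and $\sigma\ge4$, this gives $\|w_1\|\le2\sqrt\sigma\,\Gamma\le\Gamma_1$.

Suppose that the bound holds up to the index $i$. Then the lemma applies successively to $V_l$, $l=1,\ldots,i$, whose levels are less than $j$. The steps of $V_l$ have total length at most $4\cdot4^l\Gamma_l=48\cdot2^{l-m}\sigma\Gamma$. These bounds sum to at most $96\sigma\Gamma\le\tau\Gamma/2$, so all the required balls lie in $B$. They also show that $V_l$ starts within distance $4\cdot4^l\Gamma_l$ of $x^{(2)}$. Hence \eqref{main} and \eqref{rebase}, with $Mr\le4\delta_l$, give
\begin{equation}\label{Vl}
E_{V_l}^-\le CK_1\delta_l\Gamma_l2^l,\qquad
E_{V_l}^+\le CK_2A_l\delta_l\Gamma_l2^{-l},\qquad
E_{V_l}^0\le CK_3\delta_l\Gamma_l4^l .
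\end{equation}
Since $\Gamma_l2^l=12\sqrt\sigma\,\Gamma$, we obtain
\begin{equation}\label{sumV}
\sum_{l\le i}E_{V_l}^-\le CK_1\delta\Gamma\sqrt\sigma/A .
\end{equation}
The matrices $p_{V_l}(H)$ do not increase $\|\cdot\|_*$, so \eqref{sumV} and smallness give $\|w_i\|_*\le3\Gamma$. Moreover, $(1+\sigma(\lambda+\nu))\Phi_i^2\le2+4^{m-i}$ on $[0,1]$. By \eqref{Vl} and smallness, $\|e_{V_i}\|\le\Gamma_i/20$. For $i<m$, it follows that
\[
\|w_{i+1}\|\le3\Gamma\sqrt{2+4^{m-i}}+\Gamma_i/20\le6\cdot2^{m-i}\Gamma=\Gamma_{i+1}.
\]
Thus \eqref{Vl} and \eqref{sumV} hold up to $i=m$.

The first and third bounds in \eqref{damp} now follow from \eqref{compose} and \eqref{psi}. For the second, note that the errors of $V_1,\ldots,V_{m-1}$ all pass through $V_m$, and that $(\lambda+\nu)\Phi_m\le2/\sigma$. Hence
\[
E_V^+\le E_{V_m}^++\frac2\sigma\sum_{l<m}E_{V_l}^-\le C(K_1+K_2)\frac{\delta\Gamma}{\sqrt\sigma},
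\]
and \eqref{sigma} completes the proof of the claim.

\emph{Step 4: the start of the second half.} We now know that $\|x^{(3)}-x\|\le2.6\tau\Gamma$. The bound $(\lambda+\nu)p_V\le2/\sigma$ holds for every $m\ge0$. Since $g^{(3)}=p_V(H)(u+v)+e_V$, relations \eqref{uv}, \eqref{damp} and smallness give
\[
\|g^{(3)}\|\le\Gamma+\sqrt2\,\Gamma/100+(E_V^-E_V^+)^{1/2}\le1.1\Gamma .
\]
So Step 1 applies to $W''$. The steps of $W$ have total length at most $(1.1+1+0.5+1.1)\tau\Gamma\le4\tau\Gamma$.

\emph{Step 5: summation.} With all polynomials evaluated at $H$, formula \eqref{compose} reads
\[
e_W=e_{W''}+p_{W''}e_V+p_{W''}p_V\,e_h+(I-hH)p_{W''}p_V\,e_{W'} .
\]
By \eqref{pbounds} and \eqref{parts}, all the matrix factors have norm at most $1$. In the last two terms, $p_V$ is multiplied by a matrix of norm at most $1$, and $\|Sp_V(H)\|\le2/\sigma\le2A/\tau$. Using \eqref{psi} for $\xi_W$, we get
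\begin{align*}
E_W^-&\le E_{W''}^-+E_V^-+E_h^-+E_{W'}^-,\\
E_W^+&\le E_{W''}^++E_V^++(2A/\tau)(E_h^-+E_{W'}^-),\\
E_W^0&\le E_{W''}^0+E_V^0+E_{W'}^0+C\sqrt\tau\,(E_V^-+E_h^-+E_{W'}^-).
\end{align*}
It is essential that $E_{W'}^+$ is absent from the second line. We insert \eqref{halves}, \eqref{long} and \eqref{damp}, and then move the base point back to $x$ by \eqref{rebase}. By smallness, $e^{Mr/2}\le1.01$ in this move. The result is
\begin{align*}
E_W^-&\le(0.33K_1+CK_1/A+C)\,\delta\Gamma\sqrt\tau,\\
E_W^+&\le(0.69K_2+CK_2/\sqrt A+CK_1)\,A\delta\Gamma/\sqrt\tau,\\
E_W^0&\le(0.16K_3+CK_3/A+CK_1)\,\delta\Gamma\tau .
\end{align*}
Take a common $C\ge1$ in these three lines. Choose $A_0\ge4\cdot10^4$ with $C/\sqrt{A_0}\le0.1$, then $K_1=2C$ and $K_2=K_3=5CK_1$. Finally, choose $c_0$ so that the finitely many uses of smallness are valid. This proves \eqref{main}.
\end{proof}

\subsection{Global Convergence}

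We return to Algorithm~\ref{alg} and allow $\nu=0$ again. Let $\bar x_i$ be the starting point of its $i$-th sweep, and let $j_i$ be the level of this sweep. Put
\[
\tau_i=4^{j_i},\qquad G_i=\|\nabla f(\bar x_i)\|,\qquad F_i=f(\bar x_i)-f^* .
\]
If $j_i\ge2$, then $\tau_iG_i\le\Delta$ and $\nu\tau_i\le1$. From now on, we assume that
\begin{equation}\label{Delta}
M\Delta\le c_*,
\end{equation}
where $c_*>0$ is a sufficiently small absolute constant.

\begin{lemma}\label{lem:descent}
The steps of the $i$-th sweep have total length at most $4\tau_iG_i$, and
\begin{equation}\label{descent}
F_i-F_{i+1}\ge c_1\tau_iG_i^2
\end{equation}
with an absolute constant $c_1\in(0,1)$. If $j_i=1$, then $G_{i+1}\le G_i$. If $j_i\ge2$, then
\begin{equation}\label{grad}
G_{i+1}\le\big(\|\Phi_{j_i}(\nabla^2f(\bar x_i))\|+CM\tau_iG_i\big)G_i\le2G_i .
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $i$, so $\bar x_i\in\Omega$. We drop the index $i$, and write $g$ and $H$ for the gradient and the Hessian at $\bar x$.

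For $j=1$, the sweep is a single step of size $1$. As long as the segment from $\bar x$ in the direction $-g$ stays in $\Omega$, we have $f(\bar x-sg)\le f(\bar x)-s(1-s/8)G^2$. So it stays in $\Omega$ for $s\le1$. Thus $f$ decreases by at least $7G^2/8$. The mean Hessian on the segment lies between $0$ and $I/4$, so the gradient norm does not increase.

Let $j\ge2$. Assumption A2 remains true with $\nu$ replaced by $1/\tau$. By \eqref{Delta}, it shows that $\nabla^2f\preceq I/2$ within distance $4\tau G\le4\Delta$ of $\bar x$. Hence Lemma~\ref{lem:main} applies with this value of $\nu$ and with $A=A_0$, $\Gamma=G$ and $\delta=M\tau G\le c_*$. Let $d$ be the displacement and $g^+$ the final gradient. Then $\|d\|\le4\tau G$ and
\begin{equation}\label{top}
\|g^+-p_W(H)g\|\le C\delta G,\qquad \|d+\psi_W(H)g\|\le C\delta\tau G,\qquad
\|(H+I/\tau)^{1/2}g^+\|\le\frac{2G}{\sqrt\tau}.
\end{equation}
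The last bound uses $0\le p_W\le\Phi_j$ and $(\lambda+1/\tau)\Phi_j^2\le2/\tau$. The first bound gives \eqref{grad}.

We next show that $g^THg\le128G^2/\tau$. This is clear for $j=2$. For $j\ge3$, the preceding sweep had level at least $j-1\ge2$, and $G_{i-1}<2G$. The last bound in \eqref{top} for that sweep, together with A2, gives $g^THg\le8G_{i-1}^2/\tau_{i-1}\le128G^2/\tau$. By Lemma~\ref{lem:cheb}(iv) and Jensen's inequality,
\[
g^T\psi_W(H)g\ge\frac\tau{10}\,g^T(I+\tau H)^{-1}g\ge\frac{\tau G^2}{1290}.
\]

Put $\phi(s)=d^T(\nabla^2f(\bar x+sd)+I/\tau)d$. On $[0,1]$, this function varies by a factor of at most $e^{4\delta}$, and its integral is $(g^+-g)^Td+\|d\|^2/\tau\le C\tau G^2$. Therefore
\[
f(\bar x+d)-f(\bar x)-\tfrac12(g+g^+)^Td=\int_0^1(\tfrac12-s)\phi(s)\,ds\le C\delta\tau G^2 .
\]
By \eqref{top},
\[
\tfrac12(g+g^+)^Td\le-\tfrac12g^T(I+p_W(H))\psi_W(H)g+C\delta\tau G^2\le-\Big(\frac1{2580}-C\delta\Big)\tau G^2 .
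\]
This proves \eqref{descent} if $c_*$ is small enough.
\end{proof}

Fix $\varepsilon\in(0,F_0)$, and define
\begin{equation}\label{R}
D=\sup_{x\in\Omega}\|x-x^*\|,\qquad
R=\min\Big\{D,\ \|x_0-x^*\|+\Delta\sqrt{\log(2F_0/\varepsilon)}\Big\}.
\end{equation}
The number $R$ is finite even if $\Omega$ is unbounded.

\begin{lemma}\label{lem:dist}
If $F_i>\varepsilon$, then $\|\bar x_i-x^*\|\le CR$, and hence $F_i\le CRG_i$.
\end{lemma}

\begin{proof}
The bound by $D$ follows from \eqref{descent}. For the other bound, consider a sweep with data $\tau$, $G$, $F$. By convexity, its points satisfy
\[
g_k^T(x_k-x^*)\ge f(x_k)-f^*\ge\max\{0,\,F-4\tau G^2\}.
\]
Its stepsizes sum to at least $-\Phi_j'(0)=(\tau-1)/3\ge\tau/4$. The squared distance to $x^*$ thus changes by
\[
\sum_k\big(\alpha_k^2\|g_k\|^2-2\alpha_kg_k^T(x_k-x^*)\big)\le16\tau^2G^2-\frac\tau2\max\{0,\,F-4\tau G^2\}.
\]
At level $1$, the change is also at most $G^2-2F\le0$. So the squared distance can increase only if $j\ge2$ and $F<36\tau G^2$. It then increases by at most $16\Delta^2$, while \eqref{descent} reduces $F$ to at most $(1-c_1/36)F$. At most $C\log(2F_0/\varepsilon)$ such sweeps precede $\bar x_i$. The last claim follows from convexity.
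\end{proof}

Let $\ell\ge1$ be any integer such that $F_i>\varepsilon$ for all $i<\ell$. By Lemma~\ref{lem:sweep}, the first $\ell$ sweeps contain at most $2T$ iterations, where $T=\sum_{i<\ell}\sqrt{\tau_i}$.

\begin{lemma}\label{lem:count}
Let $\beta$ be a positive nonincreasing function such that $\sqrt{\tau_i}\le\beta(G_i)$ for all $i<\ell$. Then
\[
T\le C\int_{G_{\ell-1}/2}^\infty\beta(t)\frac{dt}t
+C\sum_{i<\ell}(F_i-F_{i+1})\Big(\frac1{\sqrt\Delta\,G_i^{3/2}}+\frac{\sqrt\nu}{G_i^2}\Big).
\]
\end{lemma}

\begin{proof}
Only sweeps with $i<\ell$ are considered. Call a sweep \emph{restricted} if $4\tau_i>\min\{\Delta/G_i,1/\nu\}$, and \emph{free} otherwise. Call it \emph{halving} if $G_{i+1}\le G_i/2$. Let $T_r$ be the sum of $\sqrt{\tau_i}$ over the restricted sweeps. Let $T_h$ be the same sum over the free sweeps that are halving or have the index $\ell-1$.

A restricted sweep satisfies $\sqrt{\tau_i}\le2\tau_i(\sqrt{G_i/\Delta}+\sqrt\nu)$. By \eqref{descent}, $T_r$ is bounded by the second term in the lemma.

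Suppose that a free sweep $i<\ell-1$ is not halving. If the next sweep is free, the rule for the level gives $\tau_{i+1}=4\tau_i$. If it is restricted, then $G_{i+1}\le2G_i$ gives $\tau_{i+1}\ge\tau_i/2$. Summing geometric series over the runs of free sweeps, we get
\begin{equation}\label{T}
T\le4T_r+2T_h .
\end{equation}

Put $\tilde\beta(t)=\min\{\beta(t),\sqrt{\Delta/t}\}$ and $P(G)=\int_G^\infty\tilde\beta(t)\,dt/t$. A free sweep satisfies $\sqrt{\tau_i}\le\tilde\beta(G_i)$, so
\[
P(G_i/2)-P(G_i)\ge\sqrt{\tau_i}\,\log2 .
\]
The value of $P$ can decrease only during a sweep with $j_i\ge2$. By \eqref{grad}, the decrease is at most
\[
\sqrt{\Delta/G_i}\cdot CM\tau_iG_i\le CM\Delta\sqrt{\tau_i}.
\]
Adding the changes of $P$ along the sequence $G_0,\ldots,G_{\ell-1},G_{\ell-1}/2$ gives $T_h\log2\le P(G_{\ell-1}/2)+Cc_*T$. For small $c_*$, the last term is absorbed by the left-hand side of \eqref{T}.
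\end{proof}

We can now prove the main results. They are stated for an arbitrary $\Lambda_2$. Let $N(\varepsilon)$ be the number of iterations \eqref{gd} performed by CHstab until a sweep ends at a point with $f-f^*\le\varepsilon$.

\begin{theorem}\label{th:convex}
There are absolute constants $c_*,C>0$ such that the following holds. Let A1 and A2 be satisfied, and let $M\Delta\le c_*$. Then, for $0<\varepsilon<f(x_0)-f^*$ and $R$ given by \eqref{R},
\[
N(\varepsilon)\le C\sqrt{\frac{\Lambda_2R^2}\varepsilon}\,\bigg(1+\sqrt{\frac R\Delta}+\sqrt{\frac{\nu R^2}\varepsilon}\,\bigg).
\]
In particular, for $\nu=0$ and $\Delta=c_*/M$, we have $N(\varepsilon)=O\big(\sqrt{(1+MR)\Lambda_2R^2/\varepsilon}\,\big)$.
\end{theorem}

\begin{proof}
By \eqref{descent} and Lemma~\ref{lem:dist}, $\tau_i\le CR/G_i$ and $G_i\ge F_i/(CR)>\varepsilon/(CR)$ for $i<\ell$. We apply Lemma~\ref{lem:count} with $\beta(t)=\sqrt{CR/t}$. The integral is at most $CR/\sqrt\varepsilon$. For $s\in\{3/2,2\}$,
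\[
\sum_{i<\ell}\frac{F_i-F_{i+1}}{G_i^s}\le CR^s\int_0^\infty\max\{F,\varepsilon\}^{-s}\,dF\le CR^s\varepsilon^{1-s}.
\]
Thus $T\le C(R/\sqrt\varepsilon+R^{3/2}/\sqrt{\Delta\varepsilon}+R^2\sqrt\nu/\varepsilon)$. This bound does not depend on $\ell$, so there is a largest admissible $\ell$. For this $\ell$, we have $N(\varepsilon)\le2T$. Undoing the normalization $\Lambda_2=1/4$ completes the proof.
\end{proof}

\begin{theorem}\label{th:strong}
In addition to the assumptions of Theorem~\ref{th:convex}, let $\nu=0$ and $\nabla^2f\succeq\Lambda_1I\succ0$ on $\Omega$. Put $\varkappa=\Lambda_2/\Lambda_1$. Then
\[
N(\varepsilon)\le C\sqrt\varkappa\,\bigg(\sqrt{\frac{\|x_0-x^*\|}\Delta}+\log\frac{2(f(x_0)-f^*)}\varepsilon\bigg).
\]
\end{theorem}

\begin{proof}
Again let $\Lambda_2=1/4$. If $\tau_i\Lambda_1\ge4$, then $j_i\ge2$, and the sweep is halving by \eqref{grad} and Lemma~\ref{lem:cheb}(iv). The level grows by at most one per sweep, so $\tau_i\le16/\Lambda_1$ for all $i$. By \eqref{descent}, we also have $\tau_i\le CF_0/G_i^2$. We may thus take
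\[
\beta(t)=C\min\{\Lambda_1^{-1/2},\,\sqrt{F_0}/t\}
\]
in Lemma~\ref{lem:count}. Strong convexity on the convex set $\Omega$ gives $G_i^2\ge2\Lambda_1F_i>2\Lambda_1\varepsilon$. Hence the integral in that lemma is at most $C\Lambda_1^{-1/2}\log(2F_0/\varepsilon)$. By Lemma~\ref{lem:dist}, the sum is at most
\[
\frac C{\sqrt\Delta}\int_0^\infty\min\big\{(\Lambda_1F)^{-3/4},\,(R/F)^{3/2}\big\}\,dF\le C\sqrt{\frac R{\Lambda_1\Delta}},
\]
as one sees by splitting the integral at $F=\Lambda_1R^2$. Finally, \eqref{R} gives $\sqrt{R/\Delta}\le\sqrt{\|x_0-x^*\|/\Delta}+C\log(2F_0/\varepsilon)$.
\end{proof}

Convex quadratics satisfy A2 with $M=\nu=0$. By the classical lower bounds \cite{NY}, the orders $\varepsilon^{-1/2}$ and $\sqrt\varkappa\log(1/\varepsilon)$ obtained for $\nu=0$ cannot be improved, uniformly in the dimension, by any first-order method.

\section{Examples}\label{sec:ex}

\subsection{Quasi-self-concordant functions}

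Condition \eqref{qsc} is preserved under sums and under the addition of convex quadratics. It holds for $x\mapsto\phi(a^Tx)$ with $M=\|a\|$ whenever $|\phi'''|\le\phi''$. Consider regularized logistic regression,
\[
f(x)=\frac1d\sum_{i=1}^d\log\big(1+e^{-a_i^Tx}\big)+\frac\mu2\|x\|^2,\qquad \|a_i\|\le1,\quad 0<\mu\le1 .
\]
Here we may take $M=1$, $\Lambda_1=\mu$ and $\Lambda_2=5/4$. Theorem~\ref{th:strong} gives the following bound.

\begin{corollary}
For any data $a_i$ and $0<\varepsilon\le1/2$, CHstab with $x_0=0$, $\nu=0$ and $\Delta=c_*$ satisfies
\[
N(\varepsilon)\le C\mu^{-1/2}\big(\sqrt{\|x^*\|}+\log(1/\varepsilon)\big).
\]
\end{corollary}

If the unregularized loss has a minimizer, then $\|x^*\|$ stays bounded as $\mu\to0$. If instead a unit vector $w$ separates the data with margin $\gamma$, then comparing $f^*$ with $f(tw)$ at $t=\gamma^{-1}\log(2/\mu)$ gives $\|x^*\|^2\le1+t^2$. Thus the separable case studied in \cite{WMB} is covered too.

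The function $\log\sum_i\exp(a_i^Tx+b_i)$, from which the softmax loss is built, satisfies \eqref{qsc} with $M=2\max_i\|a_i\|$. If $\nabla^2f\succeq\Lambda_1I$ everywhere and the Hessian is $L$-Lipschitz, then \eqref{qsc} holds with $M=L/\Lambda_1$. Raydan's function $\sum_ii(e^{x_i}-x_i)/10$, on which the BB method fails in the experiments of \cite{BDH}, has $M=1$. For it, one value of $\Delta$ serves all dimensions and all starting points.

\subsection{Functions with Lipschitz higher derivatives}

Positive values of $\nu$ extend the result beyond \eqref{qsc}.

\begin{corollary}
Let A1 hold with $D<\infty$, and let the $q$-th derivative of $f$ be $L_q$-Lipschitz, where $q\in\{2,3\}$ and $L_q>0$. Put $t=(\varepsilon/(L_qD))^{1/q}$. Then CHstab with $\Delta=c_*t$ and $\nu=L_qt^{q-1}$ satisfies
\[
N(\varepsilon)\le C\sqrt{\frac{\Lambda_2D^2}\varepsilon}\,\bigg(1+\Big(\frac{L_qD^{q+1}}\varepsilon\Big)^{1/(2q)}\bigg),\qquad 0<\varepsilon<f(x_0)-f^* .
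\]
\end{corollary}

\begin{proof}
By Theorem~\ref{th:convex}, it suffices to verify A2 with $M=1/t$. For $q=2$,
\[
\nabla^2f(y)-\nabla^2f(x)\preceq L_2\|y-x\|I\preceq\frac{\|y-x\|}t\big(\nabla^2f(x)+\nu I\big).
\]
For $q=3$, we use an observation of Nesterov \cite{Nes21}. For a unit vector $w$,
\[
0\preceq\nabla^2f(x-tw)\preceq\nabla^2f(x)-t\nabla^3f(x)[w]+\tfrac12L_3t^2I .
\]
Hence $\nabla^3f(x)[w]\preceq(\nabla^2f(x)+\nu I)/t$, and Gronwall's inequality gives A2.
\end{proof}

The resulting orders are $\varepsilon^{-3/4}$ for $q=2$ and $\varepsilon^{-2/3}$ for $q=3$. Both improve on the order $\varepsilon^{-0.786\ldots}$ guaranteed by the silver stepsizes.

\section{Conclusions}

On smooth quasi-self-concordant functions, stepsizes alone give the gradient method the optimal dependence on the accuracy and on the condition number. The bounds are global and independent of the dimension. The step bound of \cite{BDH} is the safeguard that makes this possible, and a value of $\Delta$ proportional to $1/M$ suffices however ill-conditioned the problem is.

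The results are theoretical, and they concern damped Chebyshev stepsizes rather than the BB stepsizes themselves. We have not optimized $A_0$ and $c_*$, the values supplied by the proof are far too conservative for computation, and we report no numerical experiments. The method requires upper bounds on $\Lambda_2$ and $M$. We do not know whether the factor $\sqrt{1+MR}$ in Theorem~\ref{th:convex} is the best possible for methods of the form \eqref{gd}.

\begin{thebibliography}{99}

\bibitem{AGZ} N.~Agarwal, S.~Goel and C.~Zhang, Acceleration via fractal learning rate schedules, arXiv:2103.01338, 2021.

\bibitem{AP1} J.~M. Altschuler and P.~A. Parrilo, Acceleration by stepsize hedging I: Multi-step descent and the silver stepsize schedule, arXiv:2309.07879, 2023.

\bibitem{AP2} J.~M. Altschuler and P.~A. Parrilo, Acceleration by stepsize hedging II: Silver stepsize schedule for smooth convex optimization, arXiv:2309.16530, 2023.

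\bibitem{AP3} J.~M. Altschuler and P.~A. Parrilo, Acceleration by random stepsizes: Hedging, equalization, and the arcsine stepsize schedule, preprint, 2024.

\bibitem{Bach} F.~Bach, Self-concordant analysis for logistic regression, \emph{Electron. J. Stat.}, \textbf{4} (2010), 384-414.

\bibitem{BB} J.~Barzilai and J.~M. Borwein, Two-point step size gradient methods, \emph{IMA J. Numer. Anal.}, \textbf{8}:1 (1988), 141-148.

\bibitem{BDH} O.~Burdakov, Y.-H. Dai and N.~Huang, Stabilized Barzilai-Borwein method, arXiv:1907.06409, 2019.

\bibitem{DaiLiao} Y.-H. Dai and L.-Z. Liao, R-linear convergence of the Barzilai and Borwein gradient method, \emph{IMA J. Numer. Anal.}, \textbf{22}:1 (2002), 1-10.

\bibitem{HeJiang} C.~He and X.~Jiang, Gradient descent achieves $\mathcal O(\varepsilon^{-7/4})$ convergence, arXiv:2611.31917, 2026.

\bibitem{JeongHong} Y.~Jeong and Y.~Hong, Silver rate is sharp for gradient descent, arXiv:2611.30100, 2026.

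\bibitem{KSJ} S.~P. Karimireddy, S.~U. Stich and M.~Jaggi, Global linear convergence of Newton's method without strong-convexity or Lipschitz gradients, arXiv:1806.00413, 2018.

\bibitem{LF} V.~I. Lebedev and S.~A. Finogenov, Ordering of the iterative parameters in the cyclical Chebyshev iterative method, \emph{USSR Comput. Math. Math. Phys.}, \textbf{11}:2 (1971), 155-170.

\bibitem{LZZ} Y.~Liu, Z.~Zeng and J.~Zhang, Near optimal pure stepsize adaptation acceleration for gradient descent on nonconvex optimization, arXiv:2611.33931, 2026.

\bibitem{NY} A.~S. Nemirovsky and D.~B. Yudin, \emph{Problem Complexity and Method Efficiency in Optimization}, Wiley, 1983.

\bibitem{Nes83} Yu.~Nesterov, A method of solving a convex programming problem with convergence rate $O(1/k^2)$, \emph{Soviet Math. Dokl.}, \textbf{27}:2 (1983), 372-376.

\bibitem{Nes21} Yu.~Nesterov, Implementable tensor methods in unconstrained convex optimization, \emph{Math. Program.}, \textbf{186} (2021), 157-183.

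\bibitem{Raydan93} M.~Raydan, On the Barzilai and Borwein choice of steplength for the gradient method, \emph{IMA J. Numer. Anal.}, \textbf{13}:3 (1993), 321-326.

\bibitem{Rivlin} T.~J. Rivlin, \emph{Chebyshev Polynomials}, 2nd ed., Wiley, 1990.

\bibitem{WMB} J.~Wu, P.~Marion and P.~Bartlett, Large stepsizes accelerate gradient descent for regularized logistic regression, preprint, 2025.

\bibitem{YangYuan} S.~Yang and Y.-X. Yuan, The sharp worst-case asymptotic rate of the Barzilai-Borwein method in $\R^d$ and Hilbert spaces, arXiv:2608.07839, 2026.

\bibitem{YeLiu} Y.~Ye and K.~Liu, Silver rate is (almost) optimal for gradient descent, arXiv:2609.09152, 2026.

\bibitem{Young} D.~Young, On Richardson's method for solving linear systems with positive definite matrices, \emph{J. Math. and Phys.}, \textbf{32} (1953), 243-255.

\end{thebibliography}
\end{document}
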